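\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand*{\Ab}{{\mathbb A}}
\newcommand*{\R}{{\mathbb R}}
\newcommand*{\CC}{{\mathbb C}}
\newcommand*{\Pb}{{\mathbb P}}
\newcommand*{\g}{{\mathfrak g}}
\newcommand*{\fa}{{\mathfrak a}}
\newcommand*{\rd}{{\mathrm d}}
\newcommand*{\re}{{\mathrm e}}
\newcommand*{\ri}{{\mathrm i}}
\newcommand*{\ad}{{\mathrm{ad}}}
\newcommand*{\la}{\langle}
\newcommand*{\ra}{\rangle}

\begin{document}
\title{When does the exponential Lie series converge?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flowmap of a stochastic differential system is formally the exponential
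of a Lie series in the governing vector fields. Ben Arous showed that this
series converges for short times if the vector fields generate a
finite-dimensional Lie algebra. We prove the converse for analytic, bracket
generating systems on every compact manifold, and on every other manifold
provided the system preserves no local one-form. If the Lie algebra is
infinite-dimensional, then at any given point the series driven by a Wiener
process has zero radius of convergence, almost surely and at almost every
time. The same holds for the Chen--Strichartz series of a generic
deterministic control. Thus on a compact manifold the series converges only
for systems induced by a transitive Lie group action, and in one dimension
only for Riccati equations.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $V_0,\ldots,V_d$ be vector fields on an $N$-dimensional manifold $M$ and
let $X^0,\ldots,X^d$ be continuous semimartingales. We study the
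Fisk--Stratonovich system
\begin{equation*}
\rd y_t=\sum_{a=0}^d V_a(y_t)\circ\rd X^a_t .
\end{equation*}
The formal logarithm of its flowmap is a series $\Psi^1_t+\Psi^2_t+\cdots$,
where $\Psi^n_t$ is a combination of Lie brackets of $n$ of the vector
fields with multiple integrals as coefficients. Ebrahimi-Fard, Malham, Patras
and Wiese~\cite{EMPW} established this exponential Lie series for It\^o systems
with general continuous semimartingale drivers. Its truncations underlie
the integrators of Castell and Gaines~\cite{CG} and of Malham and
Wiese~\cite{MW}. The identity in~\cite{EMPW} is formal, and we ask for which
systems the series has a sum. A classical sufficient condition is that the
Lie algebra $\g$ generated by the $V_a$ is finite-dimensional. For analytic,
bracket generating vector fields we show that:
\begin{enumerate}
\item On a compact manifold this condition is also necessary, even for
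convergence at a single point with positive probability on a set of times
of positive measure, when the drivers are time and a Wiener process;
\item It is necessary on any manifold if the system has no invariant local
one-form, and without that proviso if $N=1$;
\item In the same cases it is necessary for convergence of the deterministic
series on a non-meagre set of controls.
\end{enumerate}
The precise statement is Theorem~\ref{thm:main}. Examples show that it can
fail for a system on a non-compact manifold that does preserve a one-form.

The main difficulty is that convergence gives very little direct control of
the brackets. It yields a bound $C^nn!$ for certain brackets of length $n$, and
analyticity alone gives a bound of that form for every nested bracket. The
extra information lies in the poles of $z/(1-\re^{-z})$, the function that
appears when a logarithm is differentiated. Locally, these poles bound the
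spectrum of each vector field in $\g$ that vanishes at the base point. On a
compact manifold they force all elements of $\g$ to have bounded exponential
type along the flows of the $V_a$. We turn this into an inequality
$\|\nabla Y\|\leqslant K\|Y\|$ on $\g$ by combining an ergodic
argument with a rescaling at the highest frequency present in $\g$.

The deterministic series goes back to Magnus~\cite{Magnus}, Chen~\cite{Chen}
and Strichartz~\cite{S}, who proved convergence when the nested brackets grow
at most geometrically. In the stochastic case Yamato~\cite{Y} and
Kunita~\cite{K} treated nilpotent $\g$, and Ben Arous~\cite{BA}
finite-dimensional $\g$; see Kamm, Pagliarani and Pascucci~\cite{KPP} for
matrix equations. For general vector fields Castell~\cite{Castell} showed the
series is asymptotic. Divergence has long been regarded as typical, since
few diffeomorphisms lie on flows, see Palis~\cite{Palis}. Explicit
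divergent analytic examples can be found in Beauchard, Le Borgne and
Marbach~\cite{BLM}. We know of no earlier characterization of the
convergent systems. Lyons and Sidorova~\cite{LS} and
Boguslavskaya~\cite{Bog} study a different question, namely which
\emph{paths} have an entire logarithm in the tensor algebra.

The closest results to ours are those of Omori and de la Harpe~\cite{OH} and
Omori~\cite{O}. They show that a Banach--Lie group acting smoothly and effectively
is finite-dimensional if the action is primitive, or is transitive on a compact
manifold. They do not apply here, because convergence does not
provide a Banach--Lie algebra, see Example~\ref{ex:heis}. Our proofs use
neither these results nor the classification of infinite Lie algebras.

The paper is organized as follows. In Section~\ref{sec:series} we recall the
series, state the criterion and prove its easy half. In
Section~\ref{sec:Euler} we convert stochastic convergence into a
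deterministic bound. Section~\ref{sec:local} treats systems without
invariant one-forms and Section~\ref{sec:compact} treats compact manifolds.
Section~\ref{sec:conclu} records what remains open.

\section{Exponential Lie series and the convergence criterion}\label{sec:series}
Throughout, $M$ is a connected real analytic manifold without boundary,
equipped with a smooth Riemannian metric, and the $V_a$ are real analytic.
We assume they are \emph{bracket generating}, so that
$\{Y(y)\colon Y\in\g\}=T_yM$ for all $y\in M$. The drift $V_0$ counts as a
generator. This assumption costs nothing when we evaluate the series at a
point $x$, as we can replace $M$ by the orbit of $x$. Indeed, by the theorem
of Nagano~\cite{N}, through each point there passes a maximal connected
immersed analytic submanifold whose tangent spaces are the spaces of values
of a given Lie algebra of analytic vector fields.

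Let $\R\la\Ab\ra$ be the concatenation algebra on the alphabet
$\Ab=\{0,\ldots,d\}$. For a word $w=a_1\cdots a_n$ we set $|w|=n$ and
$[w]\coloneqq[a_1,[a_2,\ldots,[a_{n-1},a_n]\ldots]]$. The algebra
homomorphism $P\mapsto V_P$ extending $a\mapsto V_a$ sends Lie polynomials
to vector fields, and $\g$ is the span of the $V_{[w]}$. We write
$\ad_aY\coloneqq[V_a,Y]$.

\begin{definition}[Eulerian idempotent]
We denote by $\pi_1$ the logarithm of the identity of $\R\la\Ab\ra$ for the
convolution product built from concatenation and the deshuffle coproduct.
\end{definition}
The linear map $\pi_1$ preserves degree, projects onto the Lie polynomials, and
satisfies $\pi_1(g)=\log g$ for every group-like series $g$; see
Reutenauer~\cite[Chapter~3]{R}. Let $J_w(t)$ be the multiple
Fisk--Stratonovich integrals of $X$ and let $S_t\coloneqq\sum_wJ_w(t)\,w$,
which is group-like. As in~\cite{EMPW}, the terms of the exponential Lie
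series are
\begin{equation}\label{eq:series}
\Psi^n_t\coloneqq\sum_{|w|=n}J_w(t)\,V_{\pi_1(w)}
=\frac1n\sum_{|w|=n}\la\log S_t,w\ra\,V_{[w]},
\end{equation}
where the second form follows from the Dynkin--Specht--Wever Theorem.

The \emph{Wiener driver} is $X_t=(t,W_t)$, with $W$ a standard
$d$-dimensional Wiener process. It\^o systems are included by absorbing the
Stratonovich corrections into $V_0$. For a \emph{control}
$u\in L^1([0,1];\R^{d+1})$ we write $\Psi^n(u)$ for~\eqref{eq:series} with
$\dot X=u$ and $t=1$.

\begin{definition}[Positive radius]
The series has positive radius at $x\in M$ if
$\sup_n|\Psi^n(x)|^{1/n}<\infty$.
\end{definition}
This says that $\sum z^n\Psi^n(x)$ converges for some $z\neq0$. It is
weaker than convergence of the series at $x$.

\begin{theorem}[Convergence criterion]\label{thm:main}
Fix $x\in M$ and suppose at least one of the following holds:
\begin{enumerate}
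\item[(i)] $M$ is compact;
\item[(ii)] no analytic one-form $\alpha$ near $x$ with $\alpha(x)\neq0$ has
vanishing Lie derivative along every $V_a$;
\item[(iii)] $N=1$.
\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] The Lie algebra $\g$ is finite-dimensional.
\item[(b)] For every continuous semimartingale $X$ there is an almost surely
positive stopping time $\tau$ such that $\sum_n\Psi^n_t$ converges absolutely,
locally uniformly on $M$, for all $t<\tau$.
\item[(c)] For the Wiener driver, the set of $(t,\omega)$ for which the series
has positive radius at $x$ has positive $\rd t\otimes\Pb$-measure.
\item[(d)] The set of controls for which the series has positive radius at $x$
is not meagre in $L^1$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Almost sure divergence]
Under (i), (ii) or (iii), if $\g$ is infinite-dimensional then for the Wiener
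driver, almost surely,
\begin{equation*}
\limsup_{n\to\infty}|\Psi^n_t(x)|^{1/n}=\infty
\qquad\text{for almost every }t>0 .
\end{equation*}
\end{corollary}
This is the negation of (c), combined with Fubini's Theorem. In case (i),
statement (a) means that the $V_a$ are generators of a transitive action of a
Lie group on $M$. So on a compact manifold that is not a homogeneous space,
the series diverges for every system. In case (iii), by Lie's classification,
(a) means that in a suitable coordinate near $x$ all the $V_a$ lie in the span of
$\partial_y$, $y\partial_y$ and $y^2\partial_y$.

It is clear that (b) implies (c). That (a) implies (b) and (d) is in essence due to
Strichartz~\cite{S} and Ben Arous~\cite{BA}. If $\g$ is finite-dimensional,
any norm on it satisfies the hypothesis of the next proposition.

\begin{proposition}[Geometric growth suffices]\label{prop:suff}
Suppose $\|V_{[w]}\|\leqslant\rho^{|w|}$ for some norm on $\g$ and all $w$. Then
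$\sum_n\|\Psi^n_t\|\leqslant\log2$ up to a positive stopping time, and
$\sum_n\|\Psi^n(u)\|\leqslant\log2$ for all $u$ in a ball in $L^1$.
\end{proposition}
\begin{proof}
The norm $|S|_\rho\coloneqq\sum_w\rho^{|w|}|\la S,w\ra|$ is
submultiplicative. Hence if $|S_t-1|_\rho\leqslant\frac12$,
then~\eqref{eq:series} gives
$\sum_n\|\Psi^n_t\|\leqslant|\log S_t|_\rho\leqslant\log2$. For a control we have
$|S-1|_\rho\leqslant\exp(\rho\sum_a\|u^a\|_{L^1})-1$. A continuous semimartingale is
almost surely a $p$-rough path for $2<p<3$, and so
$\sum_{|w|=n}|J_w(t)|\leqslant C^n/\Gamma(1+n/p)$ on bounded time intervals,
with $C$ random; see Friz and Victoir~\cite[Chapters~9 and~14]{FV} and
Lyons~\cite{L}. Thus $|S_t-1|_\rho$ is continuous, adapted and zero at $t=0$. We take
$\tau$ to be the first time it equals $\frac12$.
\end{proof}

\begin{example}
For the double-well equation $\rd y=(y-y^3)\,\rd t+\rd W$ the algebra $\g$
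consists of all polynomial vector fields, so the series diverges. For a noisy
symmetric rigid body on the unit sphere, let $V_0,V_1,V_2$ have Hamiltonians
$y_3^2,y_1,y_2$. The Hamiltonian of $\ad_0^{2k}V_1$ is a non-zero multiple of
$y_3^{2k}y_1$, so the series diverges again.
\end{example}

\begin{example}\label{ex:shear}
Take $V_0=0$, $V_1=\partial_1$ and $V_2=f(y_1)\partial_2$ with $f\not\equiv0$.
Then $\g$ is spanned by $\partial_1$ and the $f^{(k)}\partial_2$, and $\rd y_1$
is invariant. On the torus, (b) holds if and only if $f$ is a trigonometric
polynomial. On $\R^2$ with $f(y)=(\sin y)/y$, all the $V_{[w]}$ are bounded by one.
Then (b) holds by Proposition~\ref{prop:suff} while (a) fails. So the
alternatives (i)--(iii) cannot all be dropped.
\end{example}

\section{Wiener paths and the Eulerian idempotent}\label{sec:Euler}
It remains to show that (c) and (d) each imply (a). We use the following
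consequence of the Remez inequality, see Borwein and
Erd\'elyi~\cite[Section~5.1]{BE}. If a polynomial of degree at most
$n\geqslant1$ is bounded by one on a subset of $[0,T]$ of measure
$\delta>0$, then its coefficients are bounded by $c^n$, where $c$ depends
only on $\delta$ and $T$. We apply it to $T_xM$-valued polynomials one
coordinate at a time.

\begin{proposition}[Factorial bound]\label{prop:U}
If (c) or (d) holds, there is a constant $C\geqslant1$ such that
\begin{equation}\label{eq:U}
|V_{\pi_1(w)}(x)|\leqslant C^{|w|}\,|w|!\qquad\text{for every word }w .
\end{equation}
\end{proposition}
\begin{proof}
Assume (c). First we separate the drift from the noise. Let $P_{n,m}(W)$ be the
part of $\sum_{|w|=n}J_w(1)V_{\pi_1(w)}(x)$ that comes from words with exactly $m$
non-zero letters. By Brownian scaling, for each $\sigma>0$ the sequence
$(\Psi^n_{\sigma^2}(x))_n$ has the same law as
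$(\sum_m\sigma^{2n-m}P_{n,m}(W))_n$. By (c) and Fubini's Theorem there are
constants $C_0,T,\delta>0$ for which the following has positive probability:
the set of $\sigma\in[0,T]$ such that $|\sum_m\sigma^{2n-m}P_{n,m}(W)|\leqslant C_0^n$
for all $n$ has measure at least $\delta$. By the Remez inequality there is
then a constant $C_1$ such that the set of paths
\begin{equation*}
E\coloneqq\bigl\{|P_{n,m}|\leqslant C_1^n\text{ for all }n,m\bigr\}
\end{equation*}
has Wiener measure $\eta>0$.

Second we pass to smooth paths. Let $h\colon[0,1]\to\R^d$ be piecewise linear
with $h_0=0$ and $\int|\dot h|^2\leqslant1$. The Cameron--Martin formula and the
Cauchy--Schwarz inequality give $\Pb(W+sh\in E)\geqslant\eta^2/\re$ for
$0\leqslant s\leqslant1$. For each $s$, the variable $P_{n,m}(W+sh)$ is almost
surely given by the multiple integrals of the semimartingale $(t,W_t+sh_t)$.
Expanding these by multilinearity gives a random polynomial in $s$ of degree
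at most $m$. Its coefficient of $s^m$ is the deterministic vector
$P_{n,m}(h)$ formed with the multiple integrals of $(t,h_t)$. By Fubini's
Theorem some realization of this polynomial is bounded by $C_1^n$ on a subset
of $[0,1]$ of measure at least $\eta^2/\re$. Hence
$|P_{n,m}(h)|\leqslant C_2^n$ with $C_2$ independent of $h$. By homogeneity
in the time and noise components,
\begin{equation}\label{eq:controls}
|\Psi^n(u)(x)|\leqslant C_3^n
\end{equation}
for every piecewise constant control $u=(\theta,\dot h)$ with $\theta\in[1,2]$
constant and $|\dot h|\leqslant2$.

If instead (d) holds, then one of the closed sets
$\{u\colon|\Psi^n(u)(x)|\leqslant k^n\text{ for all }n\}$, $k\in\mathbb N$,
contains a ball, with centre $u_0$ say. The coefficient of $s^n$ in
$\Psi^n(u_0+su)(x)$ is $\Psi^n(u)(x)$, so~\eqref{eq:controls} follows again.

Third we isolate one word $w=a_1\cdots a_n$. We write $e_0$ for the letter $0$ and
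identify letters with the basis vectors of $\R^{d+1}$. For
$\epsilon\in\{0,1\}^n$ consider the polygon with sides
$(e_0+\epsilon_ia_i)/n$, $i=1,\ldots,n$. Parametrize it on $[0,1]$ so that its
zeroth component has constant speed. Then~\eqref{eq:controls} applies to it.
Its series of multiple integrals is
$g_\epsilon=\prod_i\exp((e_0+\epsilon_ia_i)/n)$, and
\begin{equation*}
\sum_\epsilon(-1)^{n-\sum\epsilon_i}g_\epsilon
=\prod_{i=1}^n\bigl(\re^{(e_0+a_i)/n}-\re^{e_0/n}\bigr)
=n^{-n}w+\text{longer words}.
\end{equation*}
Taking degree $n$ and applying $\pi_1$ gives
$|V_{\pi_1(w)}(x)|\leqslant(2C_3n)^n\leqslant(2\re C_3)^nn!$.
\end{proof}

From now on we only use~\eqref{eq:U}, in which the drift plays no special
role. We exploit it through two standard identities. Put
$f(z)\coloneqq z/(1-\re^{-z})=\sum_kB_kz^k/k!$. For even $k$ the Bernoulli
numbers satisfy $|B_k|\geqslant k!/(2\pi)^k$.

\begin{lemma}[Eulerian identities]\label{lem:id}
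Let $P$ be a Lie polynomial, $Q$ any polynomial and $g$ a group-like series. Then
\begin{equation*}
\pi_1\bigl([P,Q]\bigr)=[P,\pi_1(Q)]
\qquad\text{and}\qquad
\pi_1(gP)=f(\ad_{\log g})P .
\end{equation*}
In particular $\pi_1(a^k[v])=B_k[a^kv]$ for every letter $a$ and non-empty word $v$.
\end{lemma}
\begin{proof}
As $P$ is primitive, $\ad_P$ is a derivation for concatenation and a
coderivation for the deshuffle coproduct. It commutes with the projector onto
non-empty words, hence with its convolution powers and with $\pi_1$. For the
second identity, differentiate $\pi_1(g\re^{sP})=\log(g\re^{sP})$ at $s=0$ using
the formula for the derivative of the exponential. The last claim is the case
$g=\re^{za}$.
\end{proof}

\begin{example}\label{ex:heis}
Statement (c) does not by itself imply geometric growth of the brackets. On
$\R^4$ take $V_0=0$, $V_1=\partial_1-\frac12y_2\partial_3$,
$V_2=\partial_2+\frac12y_1\partial_3$ and $V_3=\re^{y_3}\partial_4$. Then
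$\ad_1^k\ad_2^kV_3(0)=2^{-k}k!\,\partial_4$. The ideal generated by $V_3$ is
abelian, so the derivative of the exponential gives the series in closed
form. If $A$ is the L\'evy area of $(W^1,W^2)$, then $\sum z^n\Psi^n_t(0)$ has
components $zW^1_t$, $zW^2_t$, $z^2A_t$ and
\begin{equation*}
z\int_0^t\re^{z^2A_s}f\Bigl(-z^2\bigl(A_t+\tfrac12W^1_tW^2_s-\tfrac12W^2_tW^1_s\bigr)\Bigr)\,\rd W^3_s .
\end{equation*}
Given $(W^1,W^2)$, the Taylor coefficients in $z$ of this Wiener integral are centred
Gaussian with geometrically bounded variances. So the radius is almost surely positive.
\end{example}

\section{Resonances and invariant one-forms}\label{sec:local}
In this section we prove Theorem~\ref{thm:main} in cases (ii) and (iii). The
mechanism is the classical resonance obstruction to embedding a formal map in a
flow, see Sternberg~\cite{St}. We reach the resonances using complex controls.

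Let $T\coloneqq T_xM$ and let $\g^m$ be the space of vector fields in $\g$
that vanish to order at least $m$ at $x$. Taking leading terms identifies
$\fa_m\coloneqq\g^m/\g^{m+1}$ with a space of homogeneous polynomial vector
fields of degree $m$ on $T$. Thus $\fa_1$ is a Lie algebra of linear maps
of $T$, and $\g^1$ acts on each $\fa_m$ through $\fa_1$. Fix
$Z_1,\ldots,Z_N\in\g$ whose values at $x$ form a basis of $T$. Bracketing
with them shows that $\partial_v\fa_m\subseteq\fa_{m-1}$ for all $v\in T$.

\begin{lemma}[A common radius for all jets]\label{lem:jets}
Assume~\eqref{eq:U}. Let $g(z)=\re^{z_1a_1}\cdots\re^{z_pa_p}$ for some letters
$a_i$, and let $P$ be a Lie polynomial or the empty word. Then every jet at $x$ of
$V_{\pi_1(g(z)P)}$ is a power series in $z\in\CC^p$ that converges absolutely for
$\sum|z_i|<1/(2C)$.
\end{lemma}
\begin{proof}
The $m$-jet at $x$ of a vector field $Y$ is a linear function of the values
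$[Z_{i_1},[\ldots,[Z_{i_j},Y]\ldots]](x)$ with $0\leqslant j\leqslant m$. Take
$Y=V_{\pi_1(wP)}$ with $|w|=n$. By the first identity in Lemma~\ref{lem:id},
each of these values has the form $V_{\pi_1(Q)}(x)$. Here $Q$ has degree at most
$n+\ell$, and both $\ell$ and the sum of the moduli of the coefficients of $Q$
are bounded independently of $w$. Since $(n+\ell)!\leqslant2^{n+\ell}n!\,\ell!$,
the jet is bounded by $c(2C)^nn!$ with $c$ depending on $m$ and $P$. The terms of
degree $n$ in $g(z)$ have coefficients whose moduli sum to at most $(\sum|z_i|)^n/n!$.
\end{proof}

\begin{lemma}[Bounded spectrum]\label{lem:spec}
Assume~\eqref{eq:U}. For each $A\in\fa_1$, the eigenvalues of $\ad_A$ on
$\fa_m\otimes\CC$ are bounded independently of $m$.
\end{lemma}
\begin{proof}
First we construct a family of polygons whose logarithms vanish at $x$. Let
$Z_0\in\g^1$ have linear part $A$. For $\xi\in\CC^N$ write
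$Z_0+\sum_i\xi_iZ_i=\sum_wc_w(\xi)V_{[w]}$, where the $c_w$ are affine functions and the
words have length at most $q$. For $w=a_1\cdots a_k$ let
$\gamma_w(z_1,\ldots,z_k)$ be the nested group commutator of
$\re^{z_1a_1},\ldots,\re^{z_ka_k}$, so that
$\gamma_w=1+z_1\cdots z_k([w]+O(z))$. Taking the words in any fixed order, set
\begin{equation*}
g(s,\xi)\coloneqq\prod_w\gamma_w\bigl(c_w(\xi)s^{q-|w|+1},s,\ldots,s\bigr).
\end{equation*}
This is a product of exponentials of letters with arguments $O(s)$, and
\begin{equation*}
V_{\log g(s,\xi)}=s^q\Bigl(Z_0+\sum_i\xi_iZ_i\Bigr)+O(s^{q+1}).
\end{equation*}
By Lemma~\ref{lem:jets} the function $s^{-q}V_{\log g(s,\xi)}(x)$ is holomorphic
near the origin. By the Implicit Function Theorem it vanishes on a holomorphic
curve $\xi=\xi(s)$ with $\xi(0)=0$. Put $g(s)\coloneqq g(s,\xi(s))$. Then
$V_{\log g(s)}$ is a formal power series in $s$ with coefficients in
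$\g^1\otimes\CC$. Choose $s_0>0$ so that for $|s|<s_0$ the curve is defined and
the moduli of the arguments in $g(s)$ sum to less than $1/(2C)$. The linear part
$A(s)=s^qA+O(s^{q+1})$ of $V_{\log g(s)}$ is holomorphic on this disc.

Second we exclude resonances. Let $L_m(s)$ denote $\ad_{A(s)}$ acting on
$\fa_m\otimes\CC$. Let $P$ be a Lie polynomial with $V_P\in\g^m$. By
Lemma~\ref{lem:id} the $m$-jet of $V_{\pi_1(g(s)P)}$ is $f(L_m(s))$ applied to the
class of $V_P$. By Lemma~\ref{lem:jets}, the germ $f(L_m(s))$ therefore extends
to a holomorphic matrix function $F_m$ on $|s|<s_0$. The identity
\begin{equation*}
F_m(s)\bigl(1-\re^{-L_m(s)}\bigr)=L_m(s)
\end{equation*}
holds on the whole disc. Applying it to an eigenvector shows that $L_m(s)$ never has
the eigenvalue $2\pi\ri$ or $-2\pi\ri$ there. Note that $s_0$ does not depend on $m$.

Third we bound the eigenvalues. Put $s=\sigma^{N!}$. By Puiseux's Theorem the
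eigenvalues $\lambda_1(\sigma),\ldots,\lambda_N(\sigma)$ of $A(s)$ can be chosen
holomorphic on a disc $|\sigma|<\sigma_0$, on which $|s|<s_0$. They are
$O(s^q)$. On all homogeneous vector fields of degree $m$, the eigenvalues of
$\ad_{A(s)}$ are the functions $\sum_ik_i\lambda_i-\lambda_j$ with
$k_i\geqslant0$ and $\sum k_i=m$. For each $\sigma$, the roots of the
characteristic polynomial of $L_m(s)$ form a sublist of this finite list. One
sublist serves for uncountably many $\sigma$, and hence for all $\sigma$.

Each function $\mu$ in that sublist omits $\pm2\pi\ri$ and vanishes at $0$. By
Schottky's Theorem $|\mu|\leqslant c$ on $|\sigma|=\sigma_0/2$, with $c$ an absolute
constant. The eigenvalues of $\ad_A$ on $\fa_m\otimes\CC$ are the values at
$\sigma=0$ of the holomorphic functions $\mu/s^q$. By the maximum principle they
are bounded by $c(2/\sigma_0)^{qN!}$.
\end{proof}

The subspace $D$ in the next proof is the annihilator of the characteristic
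variety of $\g$, an object familiar from Guillemin~\cite{Gu}.

\begin{proposition}[Invariant one-form]\label{prop:form}
If~\eqref{eq:U} holds and $\g$ is infinite-dimensional, then there is an analytic
one-form $\alpha$ near $x$, with $\alpha(x)\neq0$, whose Lie derivative along every
$V_a$ vanishes.
\end{proposition}
\begin{proof}
By analyticity $\bigcap_m\g^m=0$, so $\fa\coloneqq\bigoplus_m\fa_m\otimes\CC$ is
infinite-dimensional. Define
\begin{equation*}
D\coloneqq\{v\in T\otimes\CC\colon\partial_v^k\fa=0\text{ for some }k\}.
\end{equation*}
As the $\partial_v$ commute, $D$ is a subspace. It is proper, since otherwise the degrees in
$\fa$ would be bounded. For $A\in\fa_1$ the linear maps $\re^{tA}$ preserve
$\fa$, so they preserve $D$, and hence so does $A$.

We claim that $A$ is nilpotent on $(T\otimes\CC)/D$. If not, $A$ has a generalized
eigenvector $v\notin D$ with eigenvalue $\lambda_1\neq0$. Take coordinates in
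which the semisimple part $A'$ of $A$ is diagonal, with entries
$\lambda_1,\ldots,\lambda_N$, and in which $v$ is the first basis vector. For every $m$
there is a homogeneous $Y\in\fa$ with $\partial_v^mY\neq0$. After
differentiating $Y$ we may assume it has degree $m$, so that it contains a monomial
$y_1^m\partial_j$. Now $\ad_{A'}$ is the semisimple part of $\ad_A$ on vector fields of
degree $m$. It therefore preserves $\fa_m\otimes\CC$ and has the same eigenvalues
there as $\ad_A$. Decomposing $Y$ into eigenvectors of $\ad_{A'}$ shows that
$m\lambda_1-\lambda_j$ is one of them. This contradicts Lemma~\ref{lem:spec}.

By Engel's Theorem, applied to the dual of $(T\otimes\CC)/D$, there is a non-zero
covector $\xi$ with $\xi\circ A=0$ for all $A\in\fa_1$. Passing to its real or
imaginary part, we may take $\xi\in T_x^*M$. Lift $\g$ to $T^*M$ by cotangent
lifts. By the choice of $\xi$, the lift of $Y\in\g$ vanishes at $(x,\xi)$ exactly
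when $Y(x)=0$. So the lifts span an $N$-dimensional space at $(x,\xi)$, which
projects onto $T$. By Nagano's Theorem they are tangent to an $N$-dimensional
analytic submanifold through $(x,\xi)$. Locally this is the graph of a one-form
$\alpha$, and tangency says that $\alpha$ is invariant.
\end{proof}

Propositions~\ref{prop:U} and~\ref{prop:form} prove Theorem~\ref{thm:main} in case
(ii). If $N=1$, an invariant form with $\alpha(x)\neq0$ equals $\rd y$ for a
local coordinate $y$. All the $V_a$ are then constant multiples of $\partial_y$
near $x$, and by analyticity $\g$ is one-dimensional. This proves case (iii).

\section{Compact manifolds}\label{sec:compact}
We now suppose that $M$ is compact and~\eqref{eq:U} holds, and we prove that $\g$ is
finite-dimensional. We write $\|\cdot\|$ for the supremum norm, $\nabla$ for the
Levi-Civita connection, and $\varphi^a_t$ for the flow of $V_a$. Its pull-back
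satisfies $\|(\varphi^a_t)^*Y\|\leqslant\re^{c|t|}\|Y\|$. The letter $c$ denotes constants
that may change from line to line. Fix $Z_1,\ldots,Z_l\in\g$ with
$\|Z_i\|\leqslant1$ that span every tangent space.

We use Chow's Theorem in the following form. For $y\in M$ and $\varepsilon>0$,
the points $g(y)$, where $g$ is a composition of maps $\varphi^{a_i}_{t_i}$ with
$\sum|t_i|\leqslant\varepsilon$, form a neighbourhood of $y$. Call
$\varphi^a_t$ a \emph{step} if $|t|\leqslant1$. The sets $M_m$ of points reached from
$x$ in $m$ steps are compact and increase to $M$. By Baire's Theorem one of them
has an interior point. Moving that point by further steps shows that their
interiors cover $M$. Hence $M=M_{m_0}$ for some $m_0$.

\begin{lemma}[Repeated letters]\label{lem:runs}
There is a constant $C_*\geqslant1$ such that for every word $w=ua^kv$ of length $n$,
with $a$ a letter, $k\geqslant0$ and $v$ non-empty,
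\begin{equation}\label{eq:runs}
|V_{[w]}(y)|\leqslant C_*^{\,n}\,\frac{n!}{k!}\qquad\text{for all }y\in M .
\end{equation}
\end{lemma}
\begin{proof}
We begin with $y=x$. Let $u=b_1\cdots b_i$. Lemma~\ref{lem:id} gives
$B_k[w]=\pi_1(Q)$, where $Q=[b_1,[\ldots,[b_i,a^k[v]]\ldots]]$ is a signed sum of at
most $2^n$ words of length $n$. For even $k$, the bound~\eqref{eq:U} then gives
$|V_{[w]}(x)|\leqslant(4\pi C)^nn!/k!$. For odd $k$ we use $k-1$ instead and lose a
factor $k\leqslant2^n$.

Now suppose the bound holds at a point $y$, for all words, with a constant
$C'\geqslant1$. Let $b$ be a letter. The function
$t\mapsto((\varphi^b_t)^*V_{[w]})(y)$ is real analytic on $\R$, with Taylor series
$\sum_jt^jV_{[b^jw]}(y)/j!$ at zero. We may apply the bound to $b^jw$ using
either the block $b^j$ or the block $a^k$. Hence
\begin{equation*}
\frac{|V_{[b^jw]}(y)|}{j!}\leqslant\frac{(C')^{n+j}(n+j)!}{j!\,\max(j,k)!}
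\leqslant\frac{(2C')^{n+j}\,n!}{\max(j,k)!}.
\end{equation*}
So the Taylor series converges for all $t$, and it represents the function.
Splitting at $j=k$, the sum of these bounds is at most
$(2C')^{n+k}(k+\re^{2C'})\,n!/k!$. As $k\leqslant n$, the bound holds at
$\varphi^b_t(y)$ for $|t|\leqslant1$, with a constant that depends only on $C'$ and the system.
We repeat this $m_0$ times, starting from $x$.
\end{proof}

We exhaust $\g$ by the increasing sets
\begin{equation*}
\Gamma_n\coloneqq\Bigl\{\sum_{|w|\leqslant n}c_wV_{[w]}\colon\sum_w|c_w|\leqslant n^n\Bigr\},
\qquad n\geqslant2 .
\end{equation*}
With $r\coloneqq2C_*$, Lemma~\ref{lem:runs} gives
\begin{equation}\label{eq:type}
\|\ad_a^kY\|\leqslant(rn^2)^n\,r^k\qquad\text{for }Y\in\Gamma_n,\ k\geqslant0 .
\end{equation}
Thus for $Y\in\g$ the series $\re^{z\,\ad_a}Y$ is an entire function of $z$, with
values in the continuous complex vector fields. It equals $(\varphi^a_t)^*Y$
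for real $z=t$, and it is $O(\re^{r|z|})$ with $r$ independent of $Y$.

If the flows were isometries, Bernstein's inequality would now give
$\|\ad_aY\|\leqslant r\|Y\|$. That inequality fails for functions that may grow
exponentially on the real line. We prove two substitutes. The first holds everywhere but
loses a logarithm, as does the Markov inequality for the weight $\re^{-|t|}$ of
Nevai and Totik~\cite{NT}. Define the non-decreasing function
\begin{equation*}
K(n)\coloneqq\sup\bigl\{\|\nabla Y\|\colon Y\in\Gamma_n,\ \|Y\|\leqslant1\bigr\}.
\end{equation*}

\begin{lemma}[Slow growth of frequencies]\label{lem:slow}
There are constants $c$ and $p$ such that $K(n)\leqslant c(\log n)^p$ for all $n\geqslant2$.
\end{lemma}
\begin{proof}
Let $Y\in\Gamma_n$ with $\|Y\|\leqslant1$, let $y\in M$, and set
$F(z)\coloneqq(\re^{z\,\ad_a}Y)(y)$ and $R\coloneqq n\log(rn^2)\geqslant3$. Then
$\log|F(z)|\leqslant c|z|$ on the real axis and, by~\eqref{eq:type}, also on the circle
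$|z|=R$. On the half-disc of points $z=\varrho\re^{\ri\theta}$ with $\varrho\leqslant R$ and
$0\leqslant\theta\leqslant\pi$, consider the harmonic function
\begin{equation*}
H(z)\coloneqq\mathrm{Re}\Bigl(-\ri z\log\frac{\ri\re R}{z}\Bigr)
=\varrho\sin\theta\,\log\frac{\re R}{\varrho}
+\varrho\Bigl(\frac\pi2-\theta\Bigr)\cos\theta .
\end{equation*}
It satisfies $H(z)\geqslant|z|$ on the boundary, because
$\cos\psi+\psi\sin\psi\geqslant1$ for $|\psi|\leqslant\pi/2$. As $\log|F|$ is
subharmonic, $\log|F|\leqslant cH$ on the half-disc. The lower half-disc is treated in the
same way. For $|z|=1/\log R$ we have $H\leqslant5$, so Cauchy's estimate gives
$|F'(0)|\leqslant\re^{5c}\log R$.

We have shown that $\|\ad_aY\|\leqslant c\log n$, where we may assume
$c\log2\geqslant1$. The vector field $\ad_aY/(c\log n)$ lies in $\Gamma_{n+1}$ and has
norm at most one, so we can iterate. Each $\ad_{Z_i}$ is a fixed polynomial in
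the $\ad_a$, whence $\|[Z_i,Y]\|\leqslant c(\log n)^p$. The identity
$\nabla_{Z_i}Y=[Z_i,Y]+\nabla_YZ_i$ completes the proof.
\end{proof}

The second substitute loses nothing, but it holds only at certain points. Its proof
adapts the subharmonicity method of Herman~\cite{He} and the convexity in the
imaginary direction used for Lyapunov exponents by Avila~\cite{Av}.

\begin{lemma}[Bernstein inequality at a point]\label{lem:erg}
Let $\Omega\subseteq M$ be non-empty, compact and invariant under $\varphi^a$. Then
there is a point $y\in\Omega$ such that
\begin{equation*}
\sup\bigl\{|(\ad_aY)(y)|\colon Y\in\g,\ \|Y\|\leqslant1\bigr\}<\infty .
\end{equation*}
\end{lemma}
\begin{proof}
By the Krylov--Bogolyubov Theorem, $\Omega$ carries a probability measure $\mu$ invariant
under $\varphi_t\coloneqq\varphi^a_t$. Let $\mathcal Y$ be a finite subset of the
unit ball of $\g$ that contains $Z_1,\ldots,Z_l$. For $Y_1,\ldots,Y_N\in\mathcal Y$
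consider the sections
\begin{equation*}
\sigma_z\coloneqq\re^{z\,\ad_a}Y_1\wedge\cdots\wedge\re^{z\,\ad_a}Y_N
\end{equation*}
of the line bundle $\bigwedge^NTM\otimes\CC$. Let $U(y,z)$ be the maximum of
$\log|\sigma_z(y)|$ over all these choices. It is subharmonic in $z$, and
$U(y,0)\leqslant0$ and $U(y,z)\leqslant c_{\mathcal Y}+Nr|z|$. Since the $Z_i$ span, there are
constants $\delta,c_1>0$, independent of $\mathcal Y$, such that $U(y,z)\geqslant-c_1$
for all $y$ and all $|z|\leqslant\delta$.

For real $t$ we have $\sigma_{z+t}=\varphi_t^*\sigma_z$, by analytic continuation
from real $z$. On the line bundle, pull-back divides all norms by the Jacobian. Therefore
\begin{equation*}
U(y,z+t)=U(\varphi_t(y),z)-\int_0^t(\mathrm{div}\,V_a)(\varphi_s(y))\,\rd s .
\end{equation*}
Put $\lambda\coloneqq\int\mathrm{div}\,V_a\,\rd\mu$. By invariance of $\mu$, the
subharmonic function
\begin{equation*}
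G(z)\coloneqq\int U(y,z)\,\rd\mu(y)+\lambda\,\mathrm{Re}\,z
\end{equation*}
depends only on $\mathrm{Im}\,z$. It is finite near zero, so it is a convex function
of $\mathrm{Im}\,z$. The growth bound confines its slopes to $[-Nr,Nr]$, and
$G(0)\leqslant0$. Hence $G(z)\leqslant Nr|\mathrm{Im}\,z|$. The constant
$c_{\mathcal Y}$ has disappeared from this bound.

Let $m_{\mathcal Y}(y)\geqslant0$ be the mean of $U(y,\cdot)+c_1$ over the circle
$|z|=\delta$. We have shown that
$\int m_{\mathcal Y}\,\rd\mu\leqslant c_1+Nr\delta$. Let $\mathcal Y$ increase so as to
exhaust the rational combinations of the $V_{[w]}$ in the unit ball. By monotone
convergence there is a point $y\in\Omega$ at which $m_{\mathcal Y}(y)$ stays bounded.
The Poisson formula gives $U(y,z)+c_1\leqslant3m_{\mathcal Y}(y)$ for
$|z|\leqslant\delta/2$. By Cauchy's estimate the derivatives of all the $\sigma_z(y)$ at $z=0$
are uniformly bounded. By the Leibniz rule, so are all the products
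$(\ad_aY\wedge Z_{i_2}\wedge\cdots\wedge Z_{i_N})(y)$ with $Y$ a rational combination in the
unit ball. As the $Z_i$ span $T_yM$, this bounds $|(\ad_aY)(y)|$. The bound extends to
real combinations by continuity.
\end{proof}

We now combine the two lemmas by a rescaling argument in the spirit of Brody~\cite{Br}.

\begin{proposition}[Bounded frequencies]\label{prop:bounded}
The function $K$ is bounded.
\end{proposition}
\begin{proof}
Suppose $K(n)\to\infty$. For each $j\geqslant2$ there is an $n_j\geqslant j$ with
\begin{equation*}
1\leqslant K(n_j)\qquad\text{and}\qquad K(jn_j)\leqslant2K(n_j),
\end{equation*}
since otherwise $K(j^in)\geqslant2^iK(n)$ for all large $n$ and all $i$, contrary to
Lemma~\ref{lem:slow}. Put $K_j\coloneqq K(n_j)$, so that $K_j\to\infty$.

\emph{Step 1: admissible sequences.} Call a sequence $(Y_j)$ in $\g$
\emph{admissible} if $Y_j\in\Gamma_{kn_j}$ for some fixed integer $k$ and all large $j$, and its
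\emph{size} $\limsup\|Y_j\|$ is finite. If $b$ exceeds the size, then for large $j$
the vector field $Y_j/b$ lies in $\Gamma_{jn_j}$ and has norm at most one. Thus
$\limsup\|\nabla Y_j\|/K_j$ is at most twice the size. Consequently, for fixed $Z\in\g$,
the sequence $([Z,Y_j]/K_j)$ is admissible, with size at most $2\|Z\|$ times that
of $(Y_j)$.

Admissibility also survives pull-back, up to a negligible error. For
$Y\in\Gamma_n$ and $|t|\leqslant1$, the Taylor polynomial
$\sum_{i<3n}t^i\ad_a^iY/i!$ lies in $\Gamma_{4n}$. By~\eqref{eq:type} it differs from
$(\varphi^a_t)^*Y$ in norm by at most $(rn^2)^nr^{3n}\re^r/(3n)!$, which tends to zero.
Hence if $(Y_j)$ is admissible and the $g_j$ are compositions of a fixed number of
steps, there is an admissible sequence $(Y_j')$ with $\|Y_j'-g_j^*Y_j\|\to0$.

\emph{Step 2: blow-ups.} Let $(Y_j)$ be admissible and suppose $y_j\to y$ along a
subsequence. In a chart around $y$ put $F_j(\zeta)\coloneqq Y_j(y_j+\zeta/K_j)$. These
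maps are uniformly bounded and uniformly Lipschitz on compact sets. We call any locally
uniform subsequential limit $F\colon T_yM\to T_yM$ a \emph{blow-up} at $(y_j)$. It is
bounded by the size of $(Y_j)$, and it does not depend on the chart.

By compactness there is a constant $c_0$, independent of $y$, such that each
$v\in T_yM$ is the value of some $Z\in\g$ with $2\|Z\|\leqslant c_0|v|$. The rescalings
of $[Z,Y_j]/K_j$ are $\partial_vF_j+o(1)$, locally uniformly. So along a further
subsequence $\partial_vF_j$ converges locally uniformly, and its limit
$\partial_vF$ is again a blow-up at $(y_j)$. By induction $F$ is smooth, and
$|\partial_{v_1}\cdots\partial_{v_m}F|$ is at most $\prod_i(c_0|v_i|)$ times the size
of $(Y_j)$. Hence $F$ is real analytic and, by the Paley--Wiener--Schwartz
Theorem, its Fourier transform $\widehat F$ is supported in the ball of radius
$c_0$ in $T_y^*M$.

Let $\mathcal F_y$ be the set of all blow-ups, of all admissible sequences, at the
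constant sequence $y_j=y$. Suppose $F$ is a blow-up at $(g_j(y))$, with $g_j$ as in
Step~1. Along a further subsequence $g_j$ converges smoothly to a diffeomorphism $g$.
Let $L$ be the differential of $g$ at $y$. The rescalings of $g_j^*Y_j$ at $y$ converge to
$L^{-1}\circ F\circ L$, so Step~1 gives
\begin{equation}\label{eq:transport}
L^{-1}\circ F\circ L\in\mathcal F_y .
\end{equation}

\emph{Step 3: an invariant seminorm.} For $v\in T_yM$ define
\begin{equation*}
\beta(v)\coloneqq\sup\bigl\{|\la\xi,v\ra|\colon\xi\in\operatorname{supp}\widehat F,\ F\in\mathcal F_y\bigr\}.
\end{equation*}
This is a seminorm on each tangent space, and $\beta(v)\leqslant c_0|v|$.
Applying~\eqref{eq:transport} to a step and to its inverse shows that $\beta$ is
invariant under the differentials of all the flows $\varphi^a_t$.

\emph{Step 4: the seminorm vanishes.} Fix a letter $a$ and a point $y_0$, and let $\Omega$ be
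the closure of the $\varphi^a$-orbit of $y_0$. Take $y\in\Omega$ from
Lemma~\ref{lem:erg} and put $v\coloneqq V_a(y)$. For every $F\in\mathcal F_y$ we have
\begin{equation*}
\partial_vF(0)=\lim_j(\ad_aY_j)(y)/K_j=0 .
\end{equation*}
Since $\mathcal F_y$ is closed under differentiation and $F$ is analytic,
$\partial_vF$ vanishes identically. Thus $\beta(V_a(y))=0$.

Given $0<\varepsilon\leqslant1$, Chow's Theorem provides a composition $g$ of flows, with total
time at most $\varepsilon$, such that $g(y)$ lies on the orbit of $y_0$. Telescoping
over the factors of $g$ gives $\|g^*V_a-V_a\|\leqslant c\varepsilon$. By invariance,
first under $\varphi^a$ and then under $g$,
\begin{equation*}
\beta\bigl(V_a(y_0)\bigr)=\beta\bigl(V_a(g(y))\bigr)=\beta\bigl((g^*V_a)(y)\bigr)
\leqslant\beta\bigl(V_a(y)\bigr)+c_0c\varepsilon=c_0c\varepsilon .
\end{equation*}
So $\beta(V_a)=0$ everywhere, for every letter $a$. If $\beta(Y)=0$ everywhere, then the same
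holds for $(\varphi^a_t)^*Y$. It then holds for the derivative $\ad_aY$, because the
kernel of $\beta$ in each tangent space is a linear subspace. Hence $\beta$ vanishes on
the values of $\g$, that is, on all of $TM$. It follows that each
$F\in\mathcal F_x$ has Fourier transform supported at the origin. Being bounded, it is constant.

\emph{Step 5: a non-constant blow-up.} By the definition of $K_j$ there are
$Y_j\in\Gamma_{n_j}$ and $y_j\in M$ with $\|Y_j\|\leqslant1$ and
$|\nabla Y_j(y_j)|\geqslant K_j/2$. By Step~2 this sequence has a blow-up $F$ at $(y_j)$
whose derivative at the origin is non-zero. Write $y_j=g_j(x)$ with $g_j$ a composition of
$m_0$ steps. Then~\eqref{eq:transport} produces a non-constant element of
$\mathcal F_x$, which contradicts Step~4.
\end{proof}

By Proposition~\ref{prop:bounded} there is a constant $K$ with
$\|\nabla Y\|\leqslant K\|Y\|$ for all $Y\in\g$. By the Arzel\`a--Ascoli Theorem the unit
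ball of $\g$ is totally bounded in the supremum norm, so $\g$ is finite-dimensional.
This proves case (i) and completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclu}
For the systems in Theorem~\ref{thm:main}, the finite-dimensional setting of
Ben Arous is the only one in which the exponential Lie series converges. Outside it,
for almost every fixed stepsize, the truncated series used by exponential Lie series
integrators are almost surely unbounded as the order increases. Convergence of these
integrators at fixed order as the stepsize decreases is not affected.

Three questions remain open. First, we have not classified the convergent systems on
non-compact manifolds that preserve a one-form. In Examples~\ref{ex:shear}
and~\ref{ex:heis} the Lie algebra has an abelian ideal of finite codimension, and we do
not know whether convergence always forces a solvable ideal of finite codimension. Second,
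our stochastic divergence result concerns the Wiener driver, and hence also drivers whose
law is absolutely continuous with respect to it on bounded time intervals. It groups the terms by word
length, as in~\eqref{eq:series}. Some non-degeneracy of the driver is necessary, since
the series of a path along a straight line has only one term, but we do not know the weakest
such condition. Third, we say nothing about a single prescribed control, such as the one
that gives the Baker--Campbell--Hausdorff series of two vector fields.

\end{document}
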